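\documentclass{amsart}
\usepackage{latexsym,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bg}{{\bf g}}
\newcommand{\by}{{\bf y}}
\newcommand{\pf}{\noindent{\bf Proof: }}
\DeclareMathOperator{\Ext}{Ext}
\begin{document}

\title{Recurrences for sums of arrays with small denominators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider arrays $f(n_1,\dots,n_d)$ of rational numbers that satisfy a linear recurrence with polynomial coefficients in each variable separately. Such an array need not be holonomic, and its sums need not be $P$-recursive. We prove that if $f$ is integer-valued and grows at most exponentially, or more generally has height $o(N\log N)$ on cubes of side $N$, then it is holonomic outside a hypersurface, whatever the number of variables and the orders of the recurrences. If the recurrences are nonsingular there is no exceptional hypersurface, and every multiple sum of $f$ over a polytope is $P$-recursive. For single sums we also treat terms that are not integers: a sum of a holonomic array of small height against an arbitrary rational weight is $P$-recursive if and only if the common denominator of its first $N$ values is $N^{O(N)}$. Both results come from a bound on the common prime factors of an array and a polynomial.
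\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
Greene and Wilf \cite{gw} showed that the sum
\begin{equation}\label{eq:gw}
\sum_{k=0}^{n-1}F_1(a_1n+b_1k+c_1)\cdots F_t(a_tn+b_tk+c_t)
\end{equation}
has a closed form whenever the $F_i$ are $C$-finite. In the background is Zeilberger's principle \cite{z} that every sum of a \emph{holonomic} summand is $P$-recursive, that is, satisfies a linear recurrence with polynomial coefficients. What one can see or guess about a summand, however, is usually only a recurrence in each of its variables, and this is weaker. The standard warning (cf.\ \cite{wz}) is an array such as
\begin{equation}\label{eq:warn}
\frac{1}{n^2+k^2+1},
\end{equation}
which satisfies a first order recurrence in $n$ and another in $k$, but is not holonomic. The same trouble can arise as soon as a rational weight is inserted in (\ref{eq:gw}).

We will show that the gap between the two notions is a matter of denominators. For counting arrays of at most exponential growth, it disappears.

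An \emph{array} is a function $f:\Z^d\to\Q$; one that is given on $\N^d$ is extended by zero. We write $n=(n_1,\dots,n_d)$ and $|n|=\max|n_i|$, and let $e_i$ be the unit vectors. Following \cite{cs}, we call $f$ \emph{$\partial$-finite} if it satisfies, for $i=1,\dots,d$, a recurrence
\begin{equation}\label{eq:rec}
\sum_{j=0}^{r_i}a_{ij}(n)f(n+je_i)=0,\qquad a_{ij}\in\Q[n_1,\dots,n_d],\quad a_{ir_i}\ne0.
\end{equation}
It is \emph{holonomic} if the arrays $P(n)f(n+v)$, with $P$ a polynomial of degree at most $T$ and $|v|\le T$, span a space of dimension $O(T^d)$. For an array on $\N^d$ this says that the generating function is $D$-finite, and for $d=1$ that $f$ is $P$-recursive. We will use the standard closure properties \cite{z,lip}. Holonomic arrays are $\partial$-finite. They are closed under sums, products, integer affine substitutions, restriction to sets defined by linear inequalities and congruences, and summation over some of the variables when the sums are finite.

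Let $\Delta_N(f)$ be the least common denominator of the values $f(n)$, $|n|\le N$, and put
\[h_N(f)=\log\Delta_N(f)+\log\max\bigl(1,\max_{|n|\le N}|f(n)|\bigr).\]
We say that $f$ has \emph{small height} if $h_N(f)=o(N\log N)$. Every integer array of at most exponential growth has small height. So does the summand of (\ref{eq:gw}) if the $F_i$ are rational-valued and are, for instance, $C$-finite sequences, harmonic numbers, Ap\'ery numbers, or coefficients of algebraic power series. Our principal result is the following.

\begin{theorem}\label{thm1}
A $\partial$-finite array of small height agrees with a holonomic array outside the zero set of a nonzero polynomial.
\end{theorem}

There is nothing to prove when $d=1$, and from now on $d\ge2$. The exceptional set cannot be avoided in general (see Section 3), but it can in the two situations that arise most often.

\begin{theorem}\label{thm2}
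Let $f$ be an array on $\N^d$ of small height. Suppose that either
\begin{enumerate}
\item[(a)] $f$ satisfies recurrences (\ref{eq:rec}) on $\N^d$ whose leading coefficients $a_{ir_i}$ have no zeros in $\N^d$, or
\item[(b)] $f=W/q$, where $W$ is holonomic and the polynomial $q$ has no zeros in $\N^d$.
\end{enumerate}
Then $f$ is holonomic. Consequently the sum of $f$ over $n_2,\dots,n_d$, in any finite range defined by rational linear inequalities in $n_1,\dots,n_d$, is a $P$-recursive function of $n_1$.
\end{theorem}

For single sums we can go further and allow the terms to have large denominators. It is then the denominators of the sum itself that decide the question.

\begin{theorem}\label{thm3}
Let $W(n,k)$ be a holonomic array of small height, let $q(n,k)$ be a polynomial with no integer zeros in $0\le k\le n$, and let
\begin{equation}\label{eq:sum}
S(n)=\sum_{k=0}^{n}\frac{W(n,k)}{q(n,k)}.
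\end{equation}
Then $S$ is $P$-recursive if and only if $\log\Delta_N(S)=O(N\log N)$. If it is not, there is an $\epsilon>0$ such that $\log\Delta_N(S)\ge N^{1+\epsilon}$ for all large $N$. In particular, if $S$ is integer-valued then it is $P$-recursive.
\end{theorem}

The closest earlier results concern recurrences of the first order. Wilf and Zeilberger \cite{wz} conjectured that a hypergeometric term is holonomic exactly when it is proper. Suitably interpreted, this was proved by Payne \cite{pa} and by Abramov and Petkov\v sek \cite{ap}, and for mixed terms by Chen and Koutschan \cite{ck}. Abramov \cite{ab} determined when Zeilberger's algorithm terminates. For recurrences of higher order, holonomy is the hypothesis that guarantees the termination of Chyzak's algorithm \cite{ch}, and the poles of holonomic systems were described by Sabbah \cite{sa}. These results are about the form of the equations, whereas ours are about the values. The failure of creative telescoping does not by itself say anything about the sum; for rational summands that problem was studied by Tsarev \cite{ts}.

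On the arithmetic side, there are one-variable theorems to the effect that divisibility is never accidental. Examples are van der Poorten's quotient theorem for $C$-finite sequences \cite{vdp}, and the rationality of the exponents of $G$-operators (see \cite{an}). Our main tool, Theorem \ref{thm:gcd}, is a bound for common factors in the spirit of \cite{bcz}, although it is proved by Siegel's method and not by the subspace theorem. We do not know whether the hypothesis of small height can be weakened to $h_N=O(N\log N)$, nor whether Theorem \ref{thm3} holds for multiple sums.

In Section 2 we count large prime factors of polynomial values, which settles Theorem \ref{thm1} for rational functions and shows what is needed in general. Section 3 contains examples. Section 4 describes the algebraic obstruction to holonomy, and Section 5 proves the bound on common factors. Theorems \ref{thm1} and \ref{thm2} are proved in Section 6, and Theorem \ref{thm3} in Section 7. Section 8 has further examples.

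\section{Large prime factors, and the case of a rational array}
An irreducible polynomial is \emph{integer-linear} if it is a polynomial in one linear form with integer coefficients. We use the same word for products of such polynomials. An irreducible polynomial over $\Q$ that is not integer-linear has degree at least $2$.

Call $q\in\Z[n]$ \emph{prepared} if it is primitive and irreducible, of degree $s\geq1$, and contains the monomial $n_d^s$. Every irreducible polynomial becomes prepared after scaling and a unimodular change of variables. Let $\nu(p)$ be the number of absolutely irreducible factors of $q$ modulo $p$ that are defined over $\Fp$. The prime ideal theorem, applied to the field of definition of an absolutely irreducible factor of $q$, gives
\begin{equation}\label{eq:mert}
\sum_{p\le x}\frac{\nu(p)\log p}{p}=\log x+O(1).
\end{equation}
If $\cB\subset\R^d$ is a closed cube of side at most $1$, we write $\cB_N$ for the set of lattice points in $N\cB$. Part (b) of the next lemma is a case of Ekedahl's sieve \cite{ek}, and part (c) is Chebyshev's classical argument.

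\begin{lemma}\label{lem:primes}
Let $q$ be prepared, of degree $s$, and let $N$ be large.
\begin{enumerate}
\item[(a)] A prime $p>N$ divides $q(z)$ for $O(N^{d-1})$ points $z\in\cB_N$.
\item[(b)] Let $q'\in\Z[n]$ be prime to $q$, with degree at most $A$ and coefficients at most $N^A$ in absolute value. Then $q(z)$ and $q'(z)$ have a common prime factor greater than $N$ for $O(N^{d-1})$ points $z\in\cB_N$. The constant depends only on $q$, $A$ and $\cB$.
\item[(c)] If $s\ge2$ and the leading form of $q$ has no zero in $\cB$, then $q(z)$ has a prime factor greater than $N$ for at least one third of the points $z\in\cB_N$.
\end{enumerate}
\end{lemma}

\pf Write $z=(z',t)$, and cut $\cB_N$ into $O(N^{d-1})$ segments parallel to the last axis, each with $\ell\asymp N$ points. On each segment $q$ is a polynomial in $t$ of degree $s$, with the same leading coefficient $c$. A prime $p>N$ divides at most $s$ of its values, which gives (a).

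The resultant of $q$ and $q'$ with respect to $t$ is a nonzero polynomial in $z'$ of bounded degree. It vanishes on $O(N^{d-2})$ segments. On each of the others it is a nonzero integer of size $N^{O(1)}$, so it has $O(1)$ prime factors greater than $N$. Every common prime factor of $q(z)$ and $q'(z)$ divides it, and (b) follows.

For (c) we may ignore the $O(N^{d-2})$ segments on which the discriminant $\mathfrak d(z')$ vanishes. Let $\rho(z',p)$ be the number of roots of $q(z',t)$ modulo $p$. By Hensel's lemma, a prime $p\le N$ not dividing $c\,\mathfrak d(z')$ contributes at most
\[\rho(z',p)\,\ell\,\frac{\log p}{p-1}+O(\log N)\]
to $\sum_t\log|q(z',t)|$. Factoring $q(z',t)$ over $\overline{\Q}_p$ shows that any prime contributes $O(\ell\log p/p+\log N)$. The sum of $\log p/p$ over the primes dividing $c\,\mathfrak d(z')$ is $O(\log\log N)$. So the primes $p\le N$ together contribute at most
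\[\ell\sum_{p\le N}\rho(z',p)\frac{\log p}{p}+O(N\log\log N).\]
Fix a small $\epsilon>0$. For $p\le N^{1-\epsilon}$ the points $z'$ are equidistributed modulo $p$. By the Lang--Weil estimate \cite{lw}, the average of $\rho(z',p)$ is then $(1+o(1))(\nu(p)+O(p^{-1/2}))$. For larger $p$ we use $\rho(z',p)\le s$. By (\ref{eq:mert}), the primes $p\le N$ contribute at most $(1+s\epsilon+o(1))\log N$ to the average of $\log|q(z)|$. But $\log|q(z)|=s\log N+O(1)$ throughout $\cB_N$. Hence the proportion of points with a larger prime factor is at least $(s-1-s\epsilon)/s-o(1)$, which exceeds $1/3$. $\Box$

Now let $f=P/Q$ be a rational function in lowest terms. If $Q$ is integer-linear, then $f$ is holonomic by the closure properties (we give it the value $0$ at its poles). Otherwise $Q$ has an irreducible factor $q$ that is not integer-linear, and we may take $q$ to be prepared. By (c) and (b), on a suitable cube a quarter of the values $f(z)$ have a prime greater than $N$ in the denominator. By (a) there are $\gg N$ different such primes, so $f$ does not have small height. This proves Theorem \ref{thm1} for rational functions.

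In general the numerator $P(z)$ is replaced by an array $W(z)$ of exponential size, to which no resultant can be applied. What we need is a substitute for (b).

\section{Examples}
\subsection{The hypotheses of Theorem \ref{thm1}}
The array (\ref{eq:warn}) is bounded, so a condition on size alone is not enough. The array that is $1$ when $k=n^2$ and $0$ otherwise is integer-valued and $\partial$-finite, since $k-n^2$ annihilates it. By Lemma \ref{lem:null} below it is not holonomic. Thus the exceptional set in Theorem \ref{thm1} is needed.

\subsection{Factorial growth}
Let $H$ be a product of factorials of nonnegative integer linear forms on $\N^d$, and of reciprocals of such factorials. Then $H$ and $1/H$ are holonomic. It is therefore enough, in Theorem \ref{thm1} and Theorem \ref{thm2}(b), that $f/H$ have small height for some such $H$. This covers many arrays that count labeled objects.

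\subsection{An integer sum of fractions}
Pairing $k$ with $n-k$ shows that
\begin{equation}\label{eq:fold}
\sum_{k=0}^n\binom nk\frac{2k^2+1}{k^2+(n-k)^2+1}=2^n.
\end{equation}
The summand is not holonomic, so Theorem \ref{thm2} does not explain why the sum is $P$-recursive, but Theorem \ref{thm3} does. Its proof shows that, in the sums (\ref{eq:sum}), such cancellation always comes from a linear change of the summation variable.

\section{Proper arrays}
Put $R=\Q[n]$ and $K=\Q(n)$, and let $S^vf(n)=f(n+v)$. Let $\cD$ be the ring of operators generated by $R$ and the $S^v$, $v\in\Z^d$. An array is \emph{null} if a nonzero polynomial annihilates it. Arrays modulo null arrays form a vector space over $K$, and $f$ is $\partial$-finite exactly when its shifts span a finite-dimensional subspace $M(f)$.

The first lemma is a form of \cite[Th\'eor\`eme 1.2.1]{ls}, with torsion allowed.

\begin{lemma}\label{lem:mult}
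If $f$ is $\partial$-finite then $Pf$ is holonomic for some nonzero $P\in R$.
\end{lemma}

\pf The ring $\cD$ is the ring of differential operators on a $d$-dimensional torus. For the module $\cM=\cD f$, the biduality spectral sequence gives a natural map
\[\Ext^d_\cD(\Ext^d_\cD(\cM,\cD),\cD)\longrightarrow\cM\]
whose source is a holonomic module \cite[Chapter 2]{bj}. This construction commutes with localization at the Ore set $R\setminus\{0\}$, which turns $\cD$ into a ring $\cD_K$ and $\cM$ into $M(f)$. Since $M(f)$ is finite-dimensional over $K$, its Koszul resolution shows that $\Ext^i_{\cD_K}(M(f),\cD_K)=0$ for $i\ne d$. So the localized map is an isomorphism, and a nonzero polynomial multiple of $f$ lies in the image of the original map. $\Box$

\begin{lemma}\label{lem:null}
A holonomic null array is supported on finitely many rational hyperplanes.
\end{lemma}

\pf Let $Z$ be an irreducible component of the Zariski closure of the support, of dimension $e<d$. Multiplying by a polynomial that vanishes on the other components and not on $Z$, we obtain a holonomic array $g$ whose support is dense in $Z$. Let $\Lambda$ be the group of $v\in\Z^d$ with $Z+v=Z$, and let $\rho$ be its rank. Then $Z$ is invariant under the linear span of $\Lambda$, so $\rho\le e$, with equality only if $Z$ is a rational affine subspace.

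The cube $|v|\le T$ meets $\gg T^{d-\rho}$ cosets of $\Lambda$. For each $v$, the arrays $P\,S^vg$ with $\deg P\le T$ span a space of dimension $\gg T^e$. The nonzero members of this space have support dense in $Z-v$, so the spaces belonging to different cosets are independent. Thus $d-\rho+e\le d$, and $\rho=e$. $\Box$

Let $\cO$ be the ring obtained from $R$ by inverting the integer-linear polynomials. It has no proper nonzero ideal that is stable under shifts, because taking differences of a nonzero polynomial eventually gives a nonzero constant. By a \emph{module} we now mean a finite-dimensional $K$-space with a compatible action of the shifts. A \emph{lattice} in a module is a finitely generated $\cO$-submodule that spans it. For an irreducible $q$, let $R_q$ be the local ring of $R$ at the prime ideal $(q)$.

\begin{lemma}\label{lem:lattice}
Every module $M$ has a unique shift-stable lattice $\cL$. It is contained in every shift-stable $\cO$-submodule that spans $M$. Moreover $\cL=\bigcap_q\cL_q$, where $\cL_q=R_q\cL$ and $q$ runs over the irreducible polynomials that are not integer-linear.
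\end{lemma}

\pf Fix a basis of $M$, and let $L_q$ be its span over $R_q$. For all but finitely many $q$, each $S^{\pm e_i}$ maps $L_q$ onto $L_{S^{\pm e_i}q}$. Call the remaining $q$ exceptional.

Suppose that $q$ is not integer-linear. Its stabilizer $\Lambda_q\subset\Z^d$ is saturated and has rank at most $d-2$. So its orbit is a free abelian group of rank at least $2$, which we regard as a graph with edges given by the $e_i$. When the exceptional vertices are deleted, one component $\Omega$ contains all but finitely many vertices. Along paths in $\Omega$ the shifts carry the $L_{q'}$ onto one another. Each $u\in\Lambda_q$ is represented by a closed path in $\Omega$ based at a distant vertex. Hence $S^u$ preserves $L_{q'}$ at that vertex, and by commutativity at every vertex of $\Omega$. We may therefore define
\[L'_{S^vq'}=S^vL_{q'}\qquad(q'\in\Omega,\ v\in\Z^d)\]
without ambiguity. The $L'_q$ are permuted by the shifts, and all but finitely many of them equal $L_q$. Their intersection $\cL$ is thus a stable lattice, with $\cL_q=L'_q$.

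If $\cL'$ is a stable $\cO$-submodule spanning $M$, the annihilator of $\cL/(\cL\cap\cL')$ is a nonzero stable ideal. So $\cL\subset\cL'$, and uniqueness follows. $\Box$

We call an element of $M$ \emph{proper} if it lies in $\cL$. Equivalently, its shifts generate a finitely generated $\cO$-module. An array $f$ is proper if its class in $M(f)$ is. If $g\in M$ is not proper, Lemma \ref{lem:lattice} gives a primitive irreducible $q$, not integer-linear, and $P\in\Z[n]$ such that
\begin{equation}\label{eq:pole}
q\mid P,\qquad Pg\in\cL,\qquad Pg\notin q\cL_q.
\end{equation}

\begin{corollary}\label{cor:proper}
A proper array differs from a holonomic array by a null array.
\end{corollary}

\pf Let $W=Pf$ be as in Lemma \ref{lem:mult}. The $\cO$-span of the shifts of $W$ contains $\cL$, and hence $f$. A combination of these shifts with coefficients in $\cO$ is holonomic, by the closure properties. $\Box$

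Next we localize the problem. Call $\omega\in\R^d$ \emph{generic} if its coordinates are algebraically independent over $\Q$. A statement holds \emph{near} $\omega$ if it holds at all lattice points sufficiently far out in some open cone containing $\omega$. A nonzero polynomial has no zeros near a generic $\omega$. Hence the \emph{germs} of arrays at $\omega$ form a $K$-algebra, on which the shifts act.

Suppose that $\bg$ is a vector of arrays whose germs span a $K$-space stable under $L\Z^d$. Near $\omega$ we then have relations $\bg(n\pm Le_i)=A_i^\pm(n)\bg(n)$, with rational matrices that have no poles there. Following lattice paths, we see that
\begin{equation}\label{eq:prop}
\mbox{near $\omega$, on each coset of $L\Z^d$, $\bg$ vanishes everywhere or nowhere.}
\end{equation}

\begin{lemma}\label{lem:germ}
Let $f$ be $\partial$-finite and not proper. There are a generic $\omega$, a point $a\in\Z^d$ and an integer $L\ge1$ such that the germ of $f(a+Ln)$ at $\omega$ is not proper, and its shifts generate an integral domain over $K$.
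\end{lemma}

\pf Let $M_0\subset M(f)$ be the module of elements whose germs all vanish. We first show that $M_0=0$. By Lemmas \ref{lem:mult} and \ref{lem:lattice}, its stable lattice is generated by the components of a vector $\bg$ of holonomic arrays. Modulo null arrays, $\bg(n\pm e_i)=A_i^\pm(n)\bg(n)$ with matrices over $\cO$. By Lemma \ref{lem:null}, these relations hold exactly, and the matrices have no poles, at all lattice points off a finite set of rational hyperplanes. A lattice point far enough from these hyperplanes is the start of a lattice path that avoids them and goes to infinity in a generic direction. Since $\bg$ vanishes far out on the path, it vanishes at the start. Hence $\bg$ is null and $M_0=0$.

It follows that $M(f)$ embeds in a finite product of modules of germs. So the germ of $f$ at some generic $\omega$ is not proper.

For a coset $c=a+L\Z^d$, let $B_c$ be the $K$-algebra generated by the germs on $c$ of all the shifts of $f$. It is finitely generated and reduced. Suppose that it is not a domain. Let $\mathfrak a$ be one of its minimal primes and $\mathfrak b$ the intersection of the others. Both are nonzero and stable under some $L'\Z^d\subset L\Z^d$, and $\mathfrak a\mathfrak b=0$. Intersect them with the space of polynomials of a large fixed degree in the shifts of $f$. This gives two nonzero finite-dimensional stable spaces with product zero. By (\ref{eq:prop}), on each coset $c'\subset c$ of $L'\Z^d$ one of these spaces vanishes. So each $B_{c'}$ is a proper quotient of $B_c$.

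By Noetherian induction, $\Z^d$ is a finite union of cosets $c$ for which $B_c$ is a domain. The restrictions to $c=a+L\Z^d$ of the shifts of $f$ are shifts of finitely many arrays $f(a+v+Ln)$, which all lie in $B_c$. If all of these germs, for all $c$, were proper, the shifts of the germ of $f$ would generate a finitely generated $\cO$-module. So one of them is not proper. $\Box$

\section{The general case: common prime factors}
In this section $\omega$ is generic, and $f$ is a $\partial$-finite array. We assume that the germs at $\omega$ of the shifts of $f$ generate an integral domain $B$ over $K$. Let $M$ be the module that these germs span, and $\cL$ its stable lattice.

An \emph{integral form} of degree $m$ is a homogeneous polynomial of degree $m$ in the shifts of $f$, with coefficients in $\Z[n]$. By Lemma \ref{lem:lattice}, $\cL$ is generated by integral forms of degree $1$. We say that a prime divides a rational number if it divides its numerator.

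\begin{theorem}\label{thm:gcd}
Suppose that $f$ has small height. Let $q$ be primitive, irreducible and not integer-linear. Let $W$ be an integral form of degree $1$ whose germ lies in $\cL$ but not in $q\cL_q$, and let $\eta>0$. Then for every sufficiently small cube $\cB$ centered at $\omega$, and all large $N$, there are fewer than $\eta|\cB_N|$ points $z\in\cB_N$ at which $W(z)$ and $q(z)$ have a common prime factor greater than $N$.
\end{theorem}

The idea is to construct a form of high degree in the shifts of $f$ that vanishes wherever $q$ and $W$ both vanish, and does the same for about $N$ translates of this pair. Each common prime factor near $z$ then divides the value of the form at $z$. Since we impose vanishing only in codimension two, the form can be made too small to be divisible by all of these primes. We need two lemmas. The first counts the conditions, and the second shows that the form is rarely zero.

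Let $M_m$ and $\cL_m$ be the spans, over $K$ and $\cO$ respectively, of the products of $m$ elements of $\cL$. Thus $\cL_m$ is the stable lattice of $M_m$. Put $r_m=\dim M_m$. This is the Hilbert function of a standard graded domain, so
\begin{equation}\label{eq:hilb}
r_{m-1}/r_m\longrightarrow1\qquad(m\to\infty).
\end{equation}

\begin{lemma}\label{lem:rank}
The module $R_q\cL_m$ has a basis of integral forms $g_1,\dots,g_{r_m}\in\cL_m$ such that the first $r_{m-1}$ of them are products of $W$ with integral forms of degree $m-1$.
\end{lemma}

\pf We first show that $K$ is algebraically closed in the fraction field of $B$. Its algebraic closure $K'$ in that field is finite over $K$ and stable under shifts. The branch locus of the normalization of affine $d$-space in $K'$ is a proper closed set that is stable under shifts, and so it is empty. In characteristic zero, affine space is geometrically simply connected. Hence $K'$ is generated over $K$ by algebraic numbers. Such a number is a quotient $g/g'$ of elements of $B$. Evaluating its minimal equation at a lattice point near $\omega$ where $g'\neq0$ shows that it is rational. So $K'=K$.

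Now consider the finitely generated $\cO$-algebra $\bigoplus_m\cL_m\tau^m\subset B[\tau]$. By what we have just shown, its generic fiber is geometrically integral. So are its fibers over a nonempty open subset of $\mathrm{Spec}\,\cO$ \cite[9.7.7]{ega}. That subset contains the prime generated by some shift of $q$, and the shifts are automorphisms of the algebra. Therefore
\[\bigoplus_m R_q\cL_m/qR_q\cL_m\]
is a domain. The class of $W$ is nonzero, so multiplication by it is injective. A basis of $R_q\cL_{m-1}$, multiplied by $W$, thus extends to a basis of $R_q\cL_m$. Both can be chosen from generating sets that consist of integral forms. $\Box$

\begin{lemma}\label{lem:zero}
Let the germs of the arrays $g_1,\dots,g_r$ be a basis of $M_m$. For every sufficiently small cube $\cB$ centered at $\omega$ and every $\beta>0$, there is a constant $C$ with the following property. If $P_1,\dots,P_r$ are polynomials of degree at most $E$, not all zero, and $\Theta=\sum P_ig_i$ vanishes at $\beta|\cB_N|$ or more points of $\cB_N$, then $N\le C(E+1)$.
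\end{lemma}

\pf Choose $\cB$ so that the relations $\bg(n\pm e_i)=A_i^\pm(n)\bg(n)$ hold, without poles, far out in a cone that contains $\cB$ in its interior. We may assume that $N$ is large.

Suppose that a set $Z\subset\cB_N$ has density at least $\beta'$. Cut the lines in direction $e_i$ into blocks of length $\lceil4/\beta'\rceil$, and look at consecutive points of $Z$ within a block. We find a positive integer $t_i$ for which $Z\cap(Z-t_ie_i)$ has density at least $\beta''$. Here the bound for $t_i$, and $\beta''>0$, depend only on $\beta'$.

Start with the line $U=K\Theta$ and the zero set $Z$ of $\Theta$. If $U$ is not stable under some $S^{t_ie_i}$, enlarge it by such a shift of one of its generators, and replace $Z$ by $Z\cap(Z-t_ie_i)$. Repeat this as long as possible. After fewer than $r$ steps we have a space $U$ that is stable under some $L\Z^d$. It has a basis of bounded shifts of $\Theta$, which all vanish on a set $Z$ whose density is bounded below in terms of $\beta$ and $r$.

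Some maximal minor of the coordinates of this basis is a nonzero rational function of degree $O(E+1)$. It has $O((E+1)N^{d-1})$ zeros in $\cB_N$. So if $N>C(E+1)$ with $C$ large, it is nonzero at some $z\in Z$. Let $u\in L\Z^d$, with $z+u$ near $\omega$. Then $S^u\Theta$ lies in $U$, and its coordinates are regular at $z$. By Cramer's rule it is a combination of the basis of $U$ with coefficients regular at $z$, and so $\Theta(z+u)=0$. Thus $\Theta$ vanishes near $\omega$ on a whole coset of $L\Z^d$. A product of finitely many shifts of $\Theta$ then has zero germ, which is impossible in the domain $B$. $\Box$

\medskip
\noindent{\bf Proof of Theorem \ref{thm:gcd}: }
A unimodular change of variables carries a cube into a cube of comparable size. So, after decreasing $\eta$, we may assume that $q$ is prepared, of degree $s$. Put
\[\epsilon=\frac{\eta}{8(s+2)}.\]
By (\ref{eq:hilb}) we can fix $m$ so that $r=r_m$ and $r'=r_m-r_{m-1}$ satisfy
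\begin{equation}\label{eq:m}
2\cdot3^{d-1}\,d!\,s\,r'\le\epsilon r.
\end{equation}
Let $\bg=(g_1,\dots,g_r)$ be the basis of Lemma \ref{lem:rank}, written as a column, and extend it to a vector $\by$ of generators of $\cL_m$. Choose unit vectors $u_1,u_2$ that are independent modulo the stabilizer $\Lambda_q$. Near $\omega$ we have identities
\begin{equation}\label{eq:basic}
\lambda(n)\by(n)=A_j(n)\by(n+u_j)\quad(j=1,2),\qquad Q(n)\by(n)=A_0(n)\bg(n).
\end{equation}
Here the $A_j$ are matrices over $\Z[n]$, the polynomial $\lambda\in\Z[n]$ is integer-linear, and $Q\in\Z[n]$ is prime to $q$. Let $\cB$ be so small that Lemma \ref{lem:zero} applies, and that far out in a larger cone (\ref{eq:basic}) holds and $\lambda$ has no zeros.

Finally, let $\delta\in(0,1)$ be a small constant that may depend on all of these choices. For large $N$ put
\[T=\lfloor\sqrt{\delta N}\rfloor,\qquad J=T^2,\qquad E=\lceil\epsilon J\rceil,\qquad V=\{i_1u_1+i_2u_2:0\le i_1,i_2<T\}.\]
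For $v\in V$, iterating (\ref{eq:basic}) gives
\begin{equation}\label{eq:move}
\lambda_v(z)\,Q(z+v)\,\bg(z)=G_v(z)\,\bg(z+v)\qquad(z\in\cB_N).
\end{equation}
The polynomial $\lambda_v(n)$ is a product of factors $\lambda(n+u)$ with $u\in V$. The matrix $G_v$ has entries in $\Z[n]$, of degree $O(T)$ and with coefficients $e^{O(T\log T)}$.

\smallskip
\emph{The auxiliary form.} We look for a nonzero row ${\bf P}=(P_1,\dots,P_r)$ of integer polynomials of degree at most $E$ such that, for every $v\in V$,
\begin{equation}\label{eq:cond}
\mbox{the last $r'$ entries of ${\bf P}G_v$ are divisible by $q(n+v)$.}
\end{equation}
There are at least $rE^d/d!$ unknown coefficients. An entry of ${\bf P}G_v$ has degree at most $2E$. Its remainder on division by $q(n+v)$, as a polynomial in $n_d$, has at most $s(3E)^{d-1}$ coefficients. So there are at most $Jr's(3E)^{d-1}$ linear equations. By (\ref{eq:m}) this is at most half the number of unknowns.

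Carried out over $\Z$, the division takes at most $2E$ steps. Each step multiplies the sum of the absolute values of the coefficients by at most $T^{s+1}$. Since $T^2\le N$, the equations have integer coefficients of size at most $N^{(s+1)E}e^{O(T\log T)}$. By Siegel's lemma there is a nonzero solution with
\[\log|P_i(z)|\le(s+2+o(1))E\log N\qquad(z\in\cB_N).\]
Put $\Theta={\bf P}\bg$. Let $\Delta=\Delta_{CN}(f)$, where the constant $C$ is large enough to cover all the values of $f$ that occur. Then $\Delta^m\Theta(z)$ is an integer. Since $f$ has small height and $J\asymp N$,
\begin{equation}\label{eq:small}
\log|\Delta^m\Theta(z)|\le\Bigl(\frac\eta8+o(1)\Bigr)J\log N\qquad(z\in\cB_N).
\end{equation}

\emph{Its prime factors.} Suppose, contrary to the theorem, that at $\eta|\cB_N|$ or more points of $\cB_N$ the numbers $W(z)$ and $q(z)$ have a common prime factor greater than $N$. Discard those $z$ for which $q(z)$ shares a prime greater than $N$ with $\Delta$, with $Q(z)$, or with $q(z+u)$ for some nonzero $u\in V-V$. Only $o(N)$ primes greater than $N$ divide $\Delta$. So by Lemma \ref{lem:primes}(a) and (b) we discard $o(N^d)+O(JN^{d-1})$ points. If $\delta$ is small, at least $\eta|\cB_N|/2$ points remain. Call them \emph{marked}, and attach to each of them one of its common primes.

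For each $v\in V$, at least $\eta|\cB_N|/3$ points $z\in\cB_N$ have $z+v$ marked. It follows that, for at least $\eta|\cB_N|/6$ points $z\in\cB_N$, the set $z+V$ contains at least $\eta J/6$ marked points. Fix such a $z$. The primes attached to these marked points are distinct. Since $\lambda$ is integer-linear, only $O(T)$ of them divide any $\lambda(z+u)$ with $u\in V$.

Let $p$ be one of the others, attached to $z+v$. Every integral form that occurs is $p$-integral at $z+v$. The first $r-r'$ entries of $\bg(z+v)$ are divisible by $p$, since they contain the factor $W(z+v)$. The last $r'$ entries of ${\bf P}(z)G_v(z)$ are divisible by $p$, by (\ref{eq:cond}) and Gauss's lemma. Multiplying (\ref{eq:move}) by ${\bf P}(z)$, we find that $p$ divides $\Theta(z)$.

So $\Delta^m\Theta(z)$ is divisible by at least $\eta J/7$ distinct primes greater than $N$. By (\ref{eq:small}) it is zero. Lemma \ref{lem:zero}, with $\beta=\eta/6$, now gives $N\le C'(\epsilon\delta N+2)$, where $C'$ does not depend on $\delta$. For small $\delta$ and large $N$ this is a contradiction. $\Box$

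\section{Holonomy of arrays of small height}
By Corollary \ref{cor:proper}, Theorem \ref{thm1} is contained in the following statement.

\begin{theorem}\label{thm:proper}
Every $\partial$-finite array of small height is proper.
\end{theorem}

\pf Suppose that $f$ is not proper. Replacing $f$ by the array $f(a+Ln)$ of Lemma \ref{lem:germ}, we may assume that we are in the setting of Section 5, and that the germ of $f$ is not in $\cL$. Choose $q$ and $P$ as in (\ref{eq:pole}), and put $W=Pf$. After a unimodular change of variables $q$ is prepared.

Take a small cube centered at $\omega$. By Lemma \ref{lem:primes}(c), at a third of the points of $\cB_N$ the value $q(z)$ has a prime factor $p>N$. Only $o(N)$ such primes divide a denominator of $f$ on $\cB_N$. By Lemma \ref{lem:primes}(a), they account for $o(N^d)$ points. At the remaining points $p$ divides $W(z)=P(z)f(z)$. This contradicts Theorem \ref{thm:gcd} with $\eta=1/4$. $\Box$

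\medskip
\noindent{\bf Proof of Theorem \ref{thm2}: }
We use induction on $d$, the cases $d\le1$ being clear. By Theorem \ref{thm1} there is a holonomic array $f'$ on $\N^d$ such that $g=f-f'$ is null. We claim that $g$ is supported on finitely many rational hyperplanes.

In case (b), $qg=W-qf'$ is holonomic and null on $\N^d$, and Lemma \ref{lem:null} applies. In case (a), apply the operator in (\ref{eq:rec}) to $g$. On $\N^d$ the result is holonomic and null. So $g$ itself satisfies (\ref{eq:rec}) off finitely many rational hyperplanes, among which we include the coordinate hyperplanes. If $g(z)\ne0$ at a point far from them, then for each $i$ we have $g(z-je_i)\ne0$ for some $j$ with $1\le j\le r_i$. Suppose that a nonzero polynomial of degree $s$ annihilates $g$. Starting from $z$ we find $s+1$ points of the support on a line in direction $e_1$. From each of these we find $s+1$ points in direction $e_2$, and so on. No nonzero polynomial of degree $s$ vanishes on the resulting set. So there is no such $z$, and the claim follows.

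The points of $\N^d$ on finitely many rational hyperplanes form a finite disjoint union of sets $a+\N\zeta_1+\dots+\N\zeta_e$, where $e<d$ and the $\zeta_j\in\N^d$ are linearly independent \cite{es}. It suffices to show that each array $f(a+m_1\zeta_1+\dots+m_e\zeta_e)$ is holonomic. This array has small height, and in case (b) it again has the form (b).

In case (a), let $R'$ be the Noetherian ring obtained from $R$ by inverting the polynomials that have no zeros in $\N^d$. The forward shifts of $f$, as functions on $\N^d$, generate a finitely generated $R'$-module. So for each $j$, some $S^{t\zeta_j}f$ is an $R'$-combination of the $S^{t'\zeta_j}f$ with $0\le t'<t$. Clearing denominators shows that the new array again has the form (a). In both cases the induction hypothesis applies. $\Box$

\section{The denominators of a single sum}
We turn to the sum (\ref{eq:sum}). Here $d=2$ and the variables are $n$ and $k$. We first carry out all cancellations of the kind seen in (\ref{eq:fold}).

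Call two polynomials \emph{equivalent} if, up to a constant factor, one is obtained from the other by a substitution
\begin{equation}\label{eq:sub}
k\longmapsto uk+vn+c,\qquad u,v,c\in\Q,\quad u\ne0.
\end{equation}
Let $q^*$ be irreducible and not integer-linear. The substitutions that preserve $q^*$ permute its roots in $\overline{\Q(n)}$, and only the identity can fix a root. So they form a finite group, which is trivial or is generated by a reflection. In the second case we call $q^*$ \emph{symmetric}, and it is equivalent to a polynomial that is even in $k$.

Expand $1/q$ in partial fractions over $\Q(n)$, and let $b(n)$ be a common denominator of the coefficients. From each equivalence class of factors of $q$ that are not integer-linear, choose a representative $q_i$, taking it to be even in $k$ if it is symmetric. After rescaling $k$ in $q_i$, each factor in the class is a constant multiple of some $q_i(n,uk+vn+c)$ with $u,v,c\in\Z$. Use $uk+vn+c$ as the new summation variable in the corresponding term. If $q_i$ is symmetric, replace $k$ by $-k$ in the part of the sum where $k<0$. Collecting terms, we obtain
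\begin{equation}\label{eq:folded}
b(n)S(n)=\sum_{i=0}^{t}\sum_kf_i(n,k),\qquad f_i=\frac{W_i}{q_i^{\,e}}\ \mbox{ on }\Omega_i,\qquad f_i=0\ \mbox{ elsewhere},
\end{equation}
with the following properties.
\begin{itemize}
\item The polynomial $q_0\in\Z[n,k]$ is integer-linear. The polynomials $q_1,\dots,q_t\in\Z[n,k]$ are irreducible, not integer-linear, and pairwise inequivalent.
\item Each $\Omega_i$ is a finite union of sets defined by linear inequalities and congruences. It lies in a region $|k|\le C(n+1)$, $n\ge0$, and contains no zero of $q_i$. If $i\ge1$ and $q_i$ is symmetric, it lies in $k\ge0$.
\item Each $W_i$ is holonomic, has small height, and is supported on $\Omega_i$.
\end{itemize}

\begin{theorem}\label{thm:sum}
If $f_1,\dots,f_t$ are all proper, then $S$ is $P$-recursive. Otherwise there is an $\epsilon>0$ such that $\log\Delta_N(S)\ge N^{1+\epsilon}$ for all large $N$.
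\end{theorem}

This implies Theorem \ref{thm3}. Indeed, the first $N$ values of a $P$-recursive sequence have a common denominator which is a constant times a product of at most $N$ values of the leading coefficient of its recurrence. This is $N^{O(N)}$.

For the proof we must count points on curves modulo $p$.

\begin{lemma}\label{lem:curve}
Let $\Gamma$ be an irreducible curve in affine $m$-space over $\overline\Q$, on which no nonzero integer linear form is constant. There is a $\gamma>0$ with the following property. If a reduction of $\Gamma$ at a prime above a large $p$ is defined over $\Fp$, then the number of its points in a box with sides at most $p$ and volume $X$ is $X/p^{m-1}+O(p^{1-\gamma})$.
\end{lemma}

\pf Fix finitely many points of $\Gamma$ that span its affine hull. A nonzero integer linear form with coefficients at most $H$ is nonzero on the difference of two of them. That value is an algebraic number with bounded denominator and with norm $O(H^{A})$, for a fixed $A$. So for $H=p^{1/(2A)}$ all such forms are nonconstant on the reduction. The corresponding exponential sums over its $\Fp$-points are $O(\sqrt p)$, by the Weil--Bombieri bound \cite{bo}. There are $p+O(\sqrt p)$ points in all, and the Erd\H os--Tur\'an--Koksma inequality gives the result. $\Box$

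\medskip
\noindent{\bf Proof of Theorem \ref{thm:sum}: }
The array $f_0$ is holonomic. If $f_i$ is proper, then by Corollary \ref{cor:proper} it differs by a null array from a holonomic array $f_i'$, which we may take to be supported on $\Omega_i$. Applying Lemma \ref{lem:null} to $W_i-q_i^ef_i'$ shows that $f_i=f_i'$ off finitely many rational lines. On each of those lines $f_i$ is a holonomic sequence divided by a polynomial. So $f_i$ is holonomic, and the first assertion follows.

Suppose now that $f_1$ is not proper. Take $\omega$, $a$ and $L$ from Lemma \ref{lem:germ}, and write $(n,k)=a+Lz$. Let $\tilde f$ and $\tilde W$ be $f_1$ and $W_1$ as functions of $z$. Let $\tilde q$ be the primitive part of $q_1(a+Lz)$, of degree $s$. We apply Section 5 to the array $\tilde W$, which generates the same module of germs as $\tilde f$.

By Theorem \ref{thm:proper}, $\tilde W\in\cL$. So (\ref{eq:pole}) holds for $\tilde f$ with the polynomial $\tilde q$. After multiplying $P$ by an integer-linear polynomial, we may assume that $W'=P\tilde f$ agrees near $\omega$ with an integral form of degree $1$ in the shifts of $\tilde W$. Near $\omega$, a prime that divides $\tilde q(z)$ and does not divide $W'(z)$ must divide the denominator of $\tilde f(z)$.

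Let $\epsilon$ be less than $\gamma/4$ for each of the finitely many curves to which we will apply Lemma \ref{lem:curve}. For
\[N^{1+\epsilon}\le p\le N^{1+2\epsilon}\]
the error term in that lemma is then $o(N^2/p)$. Consider the pairs $(z,p)$ with $z\in\cB_N$, with $p$ in this range, and with $p\mid\tilde q(z)$. Lemma \ref{lem:curve} applies to the components of $\tilde q=0$, since $\tilde q$ is not integer-linear. Components that are not defined over $\Fp$ have $O(1)$ rational points. So each $p$ occurs in $(\nu(p)+o(1))|\cB_N|/p$ pairs. By (\ref{eq:mert}) the total number of pairs is
\[(\eta_0+o(1))|\cB_N|,\qquad\eta_0=\log\frac{1+2\epsilon}{1+\epsilon}.\]
Each $z$ occurs in at most $s$ pairs. By Theorem \ref{thm:gcd} we can choose $\cB$ so small that $p\mid W'(z)$ for at most $\eta_0|\cB_N|/2$ pairs. We discard these pairs.

Any set of $O(N)$ primes accounts for only $O(N^{2-\epsilon})$ pairs. So we may also discard the primes that divide a denominator of some $W_i$, or a nonzero value of $q_0$, at points of size $O(N)$.

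Next we discard the pairs for which $p$ divides $q_i(n,k')$, for some $i\ge1$ and some $(n,k')\in\Omega_i$ with $(i,k')\ne(1,k)$. For large $p$, the triple $(z,k')$ then lies on the reduction of a component $\Gamma$ of the space curve
\[q_1(n,k)=q_i(n,k')=0.\]
If no nonzero integer linear form is constant on $\Gamma$, then by Lemma \ref{lem:curve} there are $O(N^3/p^2)+o(N^2/p)$ such triples for each $p$. That makes $o(N^2)$ in all.

Otherwise, since $q_1$ and $q_i$ are not integer-linear, we have $k'=uk+vn+c$ on $\Gamma$, with $u,v\in\Q$, $u\ne0$, and $c$ algebraic. If $c$ is irrational, then $p$ divides the value of the minimal polynomial of $c$ at $k'-uk-vn$. This argument is a rational number with bounded denominator and size $O(N)$, so only $O(N)$ primes are involved. If $c$ is rational, then $q_1$ and $q_i$ are equivalent. So $i=1$, and either $k'\equiv k\pmod p$, or $q_1$ is symmetric and $k'\equiv-k\pmod p$. As $k$ and $k'$ are $O(N)$, these congruences are equalities. The first has been excluded. The second puts $(n,k')$ outside $\Omega_1$, because in the symmetric case $k>0$ near $\omega$.

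At least $\eta_0|\cB_N|/3$ pairs remain. For each of them, $p$ divides the denominator of exactly one term on the right side of (\ref{eq:folded}). Hence it divides the denominator of $S(n)$, where $n=O(N)$. Each prime occurs in $O(N^{1-\epsilon})$ pairs, so there are $\gg N^{1+\epsilon}$ different primes. Thus $\log\Delta_{CN}(S)\gg N^{1+\epsilon}\log N$ for a constant $C$ and all large $N$, which completes the proof. $\Box$

The proof uses nothing about the limits $0$ and $n$ except that they are linear in $n$.

\section{More examples}
\subsection{A rational sum}
The sum of (\ref{eq:warn}) over $0\le k\le n$ is already in the form (\ref{eq:folded}). In a direction inside the range of summation, the module of germs is $K$ and its stable lattice is $\cO$. So the summand is not proper, and the sum is not $P$-recursive.

\subsection{A weighted Fibonacci sum}
Let $F$ be the Fibonacci sequence. In \cite{gw} the sum of $W(n,k)=F(k)^2F(2n-k)$ over $0\le k<n$ is evaluated in closed form. Consider instead
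\[\sum_{k=0}^{n-1}\frac{F(k)^2F(2n-k)}{nk+1}.\]
The polynomial $nk+1$ is not symmetric, so there is nothing to cancel. The shifts of $W$ are constant linear combinations of finitely many exponentials, and these are independent over the rational functions. Hence a $\Q$-basis of the span of the shifts is an $\cO$-basis of $\cL$, and we can take $W$ to be one of its members. So $W/(nk+1)$ is not proper. By Theorem \ref{thm:sum} the sum is not $P$-recursive. In particular it is not a polynomial in $n$ and in values of $C$-finite sequences at integer linear functions of $n$.

\subsection{Delannoy numbers}
Let $D(n,k)$ be the coefficient of $x^ny^k$ in $1/(1-x-y-xy)$. Differentiating the generating function gives
\begin{align*}
(n+1)D(n+1,k)&=(2k+1)D(n,k)+nD(n-1,k),\\
(n+1)D(n+1,k)&=(k+1)D(n,k+1)+(k-n)D(n,k).
\end{align*}
Together with the symmetry of $D$, these show that $D(n,k)$ and $D(n+1,k)$ generate $\cL$ in any generic direction in the positive quadrant. They are independent. Indeed, if their ratio were a rational function, the first recurrence would force its leading form $\rho$ to have degree $0$ and to satisfy $n\rho^2=2k\rho+n$. That is impossible, since $n^2+k^2$ is not a square.

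So $D/q$ is not proper for any irreducible $q$ that is not integer-linear. By Theorem \ref{thm:proper}, no such polynomial divides all the Delannoy numbers, even if we allow common denominators of size $e^{o(N\log N)}$. By Theorem \ref{thm:sum}, the sum $\sum_{k=0}^nD(n,k)/(nk+1)$ satisfies no linear recurrence with polynomial coefficients.

\end{document}
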